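\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Fg}{\mathcal{F}_{g}}
\newcommand{\Fgn}{\mathcal{F}_{g,n}}
\newcommand{\Freg}{\mathcal{F}_{g,n}^{\circ}}
\newcommand{\Gg}{\Gamma_{g}}
\newcommand{\LK}{\Lambda_{K3}}
\newcommand{\Lg}{\Lambda_{g}}
\newcommand{\Dg}{\mathcal{D}_{g}}
\newcommand{\Xg}{\mathcal{X}_{g}}
\newcommand{\Xgn}{\mathcal{X}_{g,n}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\Sieg}{\mathfrak{S}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\id}{\mathrm{id}}
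\newcommand{\PGL}{\mathrm{PGL}}

\begin{document}

\title{Volume forms and universal $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ma identifies pluricanonical forms on the moduli space of $n$-pointed
$K3$ surfaces of genus $g$ with orthogonal modular forms,
and canonical forms on a smooth projective model with cusp forms.
We give a short proof.
The main step is to extend the universal family, with its group action,
across the $(-2)$-Heegner divisor.
We deduce this from dominated convergence and Riemann's extension theorem,
using the fact that isomorphisms of $K3$ surfaces preserve the normalized volume form.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Primitively polarized $K3$ surfaces of genus $g\geq 2$, with rational double points allowed,
are classified by an arithmetic quotient $\Fg=\Gg\backslash\Dg$
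of a type IV domain of dimension $19$.
The singular surfaces have their periods on the $(-2)$-Heegner divisor $\HH\subset\Dg$.
Adding $n\geq 1$ points to the surface gives a moduli space $\Fgn$ fibered over $\Fg$.
Ma \cite{Ma1} described its pluricanonical forms by modular forms,
and based his study of the Kodaira dimension of $\Fgn$ on this description.
Our aim is to prove his theorem by more elementary means.

Write $\Freg$ for the regular locus of $\Fgn$.
Among the $\Gg$-modular forms of weight $k$ and character $\chi$,
those with a zero of order at least $m$ along $\HH$ form a space $M_{k}(\Gg,\chi)^{(m)}$,
and the cusp forms form a space $S_{k}(\Gg,\chi)$.
As in \cite{Ma1}, we work with complex analytic spaces and holomorphic sections.

\begin{theorem}[\cite{Ma1} Theorem 1.1]\label{thm:main}
For $(g,n)\neq(2,1)$ there is an isomorphism of graded rings
\begin{equation}\label{eqn:main1}
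\bigoplus_{m\geq0}H^{0}(\Freg,K_{\Freg}^{\otimes m})
\:\simeq\:
\bigoplus_{m\geq0}M_{(19+n)m}(\Gg,{\det}^{m})^{(m)}.
\end{equation}
For every smooth projective model $X$ of $\Fgn$, it restricts to an isomorphism
\begin{equation}\label{eqn:main2}
H^{0}(X,K_{X})\simeq S_{19+n}(\Gg,\det).
\end{equation}
\end{theorem}

The difficulty lies over $\HH$.
The Torelli theorem glues the local families of marked $K3$ surfaces only outside $\HH$.
One has to show that the gluing extends once the $(-2)$-curves are contracted,
that $\Gg$ acts on the result,
and that a $(-2)$-reflection is the identity on the fibers over its mirror.
In \cite{Ma1} \S 2 all three points are treated on the non-Hausdorff Burns--Rapoport domain,
through limits of graphs of isomorphisms.
This calls for a volume bound for the graphs, Bishop's theorem \cite{Bi},
the analysis of limit cycles in \cite{BR},
and an argument with linear systems after Matsusaka--Mumford \cite{MM}.

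We replace all of this by one observation (Lemma \ref{lem:extension}).
Outside $\HH$ the gluing is a holomorphic map to $\PGL_{N+1}(\C)$.
Its values preserve the normalized volume forms of the surfaces,
whereas a divergent sequence of projective transformations
would push almost all of the volume towards a hyperplane.
So the map is locally bounded, and it extends by Riemann's theorem.
The group action then requires no further argument,
and the statement on reflections becomes a short computation in $H^{2}$ of a single surface.
We also dispense with the toroidal compactification used for \eqref{eqn:main2}
in \cite{Ma1} \S 3.3, by estimating Fourier series on Siegel domains.
Apart from basic complex analytic geometry, the inputs are
the classical facts (K1)--(K3) on smooth $K3$ surfaces in \S\ref{ssec:local},
the Koecher principle, and the facts (R1), (R2) of reduction theory in \S\ref{ssec:tube}.
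No result of \cite{Ma1} is used.

Lemma \ref{lem:extension} is a separatedness statement of the type proved in \cite{MM},
and only its proof is at issue here.
Alexeev--Engel (\cite{AE} \S 2) explain separatedness over a curve
by comparing ample models of birational simultaneous resolutions.
Di Lorenzo--Fringuelli--Vistoli \cite{DFV} start from the smooth separated moduli stack
of $K3$ surfaces with rational double points,
and show that $[\Gg\backslash\Dg]$ maps to it with double ramification along $\HH$.
Our argument needs neither this stack nor the deformation theory of singular surfaces,
and the gluing need not be known in advance to be meromorphic.

Several ideas are borrowed.
The collapse of measures under divergent projective transformations is Furstenberg's lemma \cite{Fu}.
Volume forms were used to normalize projective embeddings by Bourguignon--Li--Yau \cite{BLY}
and, for Calabi--Yau manifolds, by Donaldson \cite{Do}.
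The estimates of \S\ref{sec:modular} follow the traditional pattern for Siegel modular forms
(cf.~\cite{Fr}).
The final deduction, by the Hodge bundle, the ramification formula and $L^{2}$ norms, is Ma's.
In \cite{Ma2} he carries \eqref{eqn:main2} over to holomorphic symplectic varieties,
relying on the integrability criterion of \cite{Ma1}.

We construct $\Fgn$ in \S\ref{sec:family},
characterize cusp forms by integrability in \S\ref{sec:modular},
and deduce Theorem \ref{thm:main} in \S\ref{sec:proof}.

\section{The family over the period domain}\label{sec:family}

In this section we build the universal family over all of $\Dg$
and find the divisors fixed by elements of $\Gg$.

Fix a primitive vector $l$ of norm $2g-2$ in $\LK=3U\oplus2E_{8}$, and put
\begin{equation*}
\Lg=l^{\perp}\simeq 2U\oplus2E_{8}\oplus\langle2-2g\rangle .
\end{equation*}
Let $\Dg$ be one of the two components of
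\begin{equation*}
\{\:[\omega]\in\proj(\Lg)_{\C}\:|\:(\omega,\omega)=0,\ (\omega,\bar\omega)>0\:\},
\end{equation*}
and $\lambda$ the tautological line bundle on it.
The group $\Gg$ consists of the isometries of $\LK$ that preserve $l$ and $\Dg$.
Equivalently, it consists of the isometries of $\Lg$ that preserve $\Dg$
and act trivially on $\Lg^{\vee}/\Lg\simeq\Z/(2g-2)$.
It acts properly discontinuously on $\Dg$.
For a $(-2)$-vector $\delta\in\Lg$, the reflection $s_{\delta}$ belongs to $\Gg$.
Its fixed locus $\HH_{\delta}=\delta^{\perp}\cap\Dg$ is a connected smooth divisor
which spans $\delta^{\perp}\subset(\Lg)_{\C}$.
The divisor $\HH$ is the locally finite union of the $\HH_{\delta}$.

\begin{proposition}\label{prop:family}
The universal marked family over $\Dg-\HH$ extends to a proper flat family
$\pi\colon\Xg\to\Dg$ of polarized $K3$ surfaces with at worst rational double points.
The action of $\Gg$ by change of marking extends to $\Xg$
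and respects the polarizations of the fibers.
On the locus where $\pi$ is smooth, there is a $\Gg$-equivariant isomorphism
\begin{equation}\label{eqn:Hodge}
K_{\pi}\simeq\pi^{\ast}\lambda .
\end{equation}
\end{proposition}

Let $\pi_{n}\colon\Xgn\to\Dg$ be the $n$-th fiber power of $\pi$,
with the diagonal action of $\Gg$.

\begin{proposition}\label{prop:fixed}
$(1)$ The fixed locus of a $(-2)$-reflection $s_{\delta}$ in $\Xgn$ is $\pi_{n}^{-1}(\HH_{\delta})$.

$(2)$ If $(g,n)\neq(2,1)$, the fixed locus of any other element $\gamma\neq\id$ of $\Gg$
has codimension at least $2$.
\end{proposition}

\subsection{Local families}\label{ssec:local}

By a \textit{marked family} over an open set $V\subset\Dg$ we mean
a smooth proper family $p\colon\cS\to V$ of $K3$ surfaces $S_{u}$
with a locally constant marking $\varphi_{u}\colon H^{2}(S_{u},\Z)\to\LK$
such that $\varphi_{u}(H^{2,0}(S_{u}))=u$ for all $u\in V$.
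We write $L_{u}$ for the line bundle of class $\varphi_{u}^{-1}(l)$.
We use the following facts.
The first two are the surjectivity of the period map and the local and global Torelli theorems
(\cite{Hu} Chapters 6, 7, 15).
For the third, see \cite{SD}, especially Theorem 6.1, and \cite{Hu} Chapter 2.

\begin{itemize}
\item[(K1)] Every $u\in\Dg$ has a neighborhood carrying a marked family with $L_{u}$ nef.
The class $\varphi^{-1}(l)$ comes from a line bundle $\mathcal{L}$ on its total space.

\item[(K2)] Two marked families over $V$ in which all $L_{u}$ are ample
are related by a unique isomorphism over $V$ compatible with the markings.
An automorphism of a $K3$ surface which is trivial on $H^{2}$ is the identity.

\item[(K3)] Let $L$ be nef and big on a $K3$ surface $S$.
Then $H^{i}(S,kL)=0$ for $i,k>0$.
The system $|3L|$ is free and maps $S$ onto a projectively normal surface $\bar S$
with at worst rational double points.
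The map $S\to\bar S$ is the minimal resolution,
and it contracts exactly the $(-2)$-curves orthogonal to $L$.
\end{itemize}

Put $N=9g-8$.
A \textit{chart} over $V$ is a marked family $(\cS,\varphi)$
together with a holomorphic map $j\colon\cS\to\proj^{N}$ such that, for every $u\in V$,
the system $|3L_{u}|$ is free and $j_{u}=j|_{S_{u}}$ is given by a basis of $H^{0}(3L_{u})$.
In a chart every $L_{u}$ is nef and big, and it is ample when $u\notin\HH$.
The surface $\bar S_{u}=j(S_{u})$ lies in no hyperplane.

Charts exist around every $u\in\Dg$.
Indeed, take the family of (K1).
By the vanishing in (K3), the sheaf $p_{\ast}\mathcal{L}^{\otimes3}$
is free of rank $N+1$ near $u$ and commutes with base change.
A frame of it has no common zero on $S_{u}$, hence none on the nearby fibers, and so defines $j$.

Given a chart, let $\bar{\cS}\subset V\times\proj^{N}$ be the image of $(p,j)$.
By (K3) the sheaves $p_{\ast}j^{\ast}\mathcal{O}(k)$ are locally free and commute with base change.
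By projective normality and Nakayama's lemma,
they are generated by the forms of degree $k$ on $\proj^{N}$.
Hence $\bar{\cS}$ is the relative Proj of their direct sum,
and it is flat over $V$ with fibers $\bar S_{u}$.
The map $\cS\to\bar{\cS}$ is an isomorphism
over the complement of the singular points of the fibers.

\subsection{Extension of the gluing}\label{ssec:gluing}

A $K3$ surface with nonzero holomorphic $2$-form $\sigma$ carries the probability measure
\begin{equation*}
\mu=\frac{\sigma\wedge\bar\sigma}{\int\sigma\wedge\bar\sigma}.
\end{equation*}
It is independent of $\sigma$, so every isomorphism of $K3$ surfaces preserves it.

\begin{lemma}\label{lem:extension}
Let $(\cS,\varphi,j)$ and $(\cS',\varphi',j')$ be charts over $V$,
and let $\psi$ be the isomorphism between the marked families over $V-\HH$ given by {\rm(K2)}.
Then there is a holomorphic map $A\colon V\to\PGL_{N+1}(\C)$ with
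\begin{equation}\label{eqn:A}
j'_{u}\circ\psi_{u}=A_{u}\circ j_{u},\qquad u\in V-\HH .
\end{equation}
In particular, $\psi$ extends uniquely to an isomorphism $\bar{\cS}\to\bar{\cS}'$ over $V$.
\end{lemma}

\begin{proof}
For $u\notin\HH$, the maps $j'_{u}\circ\psi_{u}$ and $j_{u}$
come from the same complete linear system, so \eqref{eqn:A} defines a unique $A_{u}$.
It is determined by the images of $N+2$ general points of $S_{u}$.
Moving these points along local sections of $\cS$, we see that $A$ is holomorphic on $V-\HH$.

The group $\PGL_{N+1}(\C)$ is a closed subvariety of an affine space.
By Riemann's extension theorem, it therefore suffices to prove the following:
if $u_{\nu}\in V-\HH$ tends to $u\in V$,
then a subsequence of $A_{u_{\nu}}$ converges in $\PGL_{N+1}(\C)$.
Represent the $A_{u_{\nu}}$ by matrices of norm $1$.
Along a subsequence these tend to a matrix $B\neq0$, and we must show that $B$ is invertible.

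If it is not, take a linear form $\rho\neq0$ with $\rho\circ B=0$,
and consider the continuous function $h([z])=|\rho(z)|^{2}/\|z\|^{2}$ on $\proj^{N}$.
Since $\psi_{u_{\nu}}$ preserves $\mu$,
\begin{equation*}
\int_{S'_{u_{\nu}}}h\circ j'\;d\mu
=\int_{S_{u_{\nu}}}h\circ A_{u_{\nu}}\circ j\;d\mu .
\end{equation*}
Trivialize the two smooth families differentiably near $u$.
Both integrals are then taken over fixed compact manifolds,
and $j$, $j'$ and the densities of $\mu$ vary continuously with the parameter.
The left side tends to $\int_{S'_{u}}h\circ j'\,d\mu$,
which is positive because $j'(S'_{u})$ lies in no hyperplane.
On the right, the integrand is uniformly bounded,
and it tends to $h(Bj(x))=0$ at each $x\in S_{u}$ with $j(x)\notin\proj(\ker B)$.
This holds for almost all $x$, because $j(S_{u})$ lies in no hyperplane.
By dominated convergence the right side tends to $0$, a contradiction.

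Finally, $\bar{\cS}$ and $\bar{\cS}'$ are the closures of their parts over $V-\HH$.
So $(u,z)\mapsto(u,A_{u}z)$ carries one onto the other, and it is the only extension of $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:family}]
Glue the spaces $\bar{\cS}$ of all charts, over the intersections of their bases,
by Lemma \ref{lem:extension}.
The cocycle condition holds outside $\HH$ by (K2), hence everywhere.
This gives $\pi\colon\Xg\to\Dg$.
The gluing maps are projective linear, so they respect $3L_{u}$ and therefore $L_{u}$.

An element $\gamma\in\Gg$ turns a chart $(\cS,\varphi,j)$ over $V$
into the chart $(\cS,\gamma\circ\varphi,j)$ over $\gamma V$, with projection $\gamma\circ p$.
This operation does not change the gluing maps.
Hence the identity maps of the spaces $\bar{\cS}$ define an action of $\Gg$ on $\Xg$.

In a chart, $\sigma\mapsto\varphi_{u}([\sigma])$ identifies $p_{\ast}K_{p}$ with $\lambda$.
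A nonzero $2$-form on a $K3$ surface vanishes nowhere, so $K_{p}\simeq p^{\ast}\lambda$.
This gives \eqref{eqn:Hodge} on the smooth locus of $\bar{\cS}\to V$.
Outside $\HH$ these isomorphisms are compatible with the gluing and with $\Gg$ by definition.
By continuity they are compatible everywhere.
\end{proof}

\subsection{Fixed divisors}\label{ssec:fixed}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
(1) We must show that $s_{\delta}$ acts trivially on $\bar S_{u}$ for $u\in\HH_{\delta}$.
By continuity we may take $u$ very general in $\HH_{\delta}$.
Then $\mathrm{NS}(S_{u})_{\Q}$ corresponds to $\Q l\oplus\Q\delta$,
so it is spanned by $L_{u}$ and the unique contracted curve $E$.
The action of $s_{\delta}$ on $\bar S_{u}$ lifts to an automorphism $a$
of the minimal resolution $S_{u}$, which preserves $L_{u}$ and $E$.
By \eqref{eqn:Hodge} it also preserves the $2$-form $\sigma$,
since $s_{\delta}$ is trivial on $\lambda_{u}$.
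Thus for $x\in H^{2}(S_{u},\Z)$ the class $a^{\ast}x-x$ is orthogonal to $\sigma$, $L_{u}$ and $E$.
The first condition puts it in $\mathrm{NS}(S_{u})$, and the other two make it zero.
By (K2), $a=\id$.

(2) Suppose that $\gamma\neq\id$ fixes an irreducible divisor $D\subset\Xgn$ pointwise.
We show that $\gamma$ is a $(-2)$-reflection.

Assume first that $D\not\subset\pi_{n}^{-1}(\HH)$.
If $\gamma$ fixes $u\notin\HH$, it acts on $H^{2}(S_{u},\Z)$ as
$\varphi_{u}^{-1}\gamma\varphi_{u}\neq\id$.
Its fixed locus then has dimension $\leq1$ in $S_{u}$, and dimension $\leq n$ in $S_{u}^{n}$.
Therefore
\begin{equation*}
18+2n=\dim D\leq\dim(\Dg)^{\gamma}+n\leq19+n .
\end{equation*}
So $n=1$ and $\gamma$ is trivial on $\Dg$, that is, $\gamma=-\id$ on $\Lg$.
As $\gamma$ is trivial on $\Z/(2g-2)$, we get $g=2$. This is the excluded case.

Hence $D=\pi_{n}^{-1}(\HH_{\delta})$ for some $\delta$.
Then $\gamma$ is the identity on $\bar S_{u}$ for all $u\in\HH_{\delta}$,
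and so on $\lambda_{u}$ by \eqref{eqn:Hodge}.
These lines span $\delta^{\perp}$, which forces $\gamma=s_{\delta}$.
\end{proof}

\subsection{The moduli space}\label{ssec:moduli}

The space $\Xgn$ is normal, being flat over a manifold with normal fibers.
So we have a normal complex space
\begin{equation*}
\Fgn=\Gg\backslash\Xgn .
\end{equation*}
This is the space defined in \cite{Ma1}:
the same local pieces $\bar{\cS}$ are used there,
and both the gluing and the action are determined by their restrictions to $\Dg-\HH$.

\begin{remark}
The moduli interpretation can be read off directly.
Every polarized surface of genus $g$ occurs as a fiber of $\pi$,
after a suitable marking of its resolution.
An isomorphism between two polarized fibers lifts to an isomorphism $a\colon S_{u}\to S'_{u'}$,
and $\gamma=\varphi'_{u'}a_{\ast}\varphi_{u}^{-1}$ lies in $\Gg$.
By universality of the Kuranishi family, $a$ extends near $u'$ to an isomorphism
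of marked families $(\cS,\gamma\circ\varphi)\to(\cS',\varphi')$.
By (K2) this induces the gluing map, so the given isomorphism is the action of $\gamma$.
Thus the points of $\Fgn$ are the isomorphism classes of $n$-pointed polarized surfaces.
\end{remark}

\section{Square integrable modular forms}\label{sec:modular}

A modular form of weight $k$ and character $\chi$ is a $\Gg$-invariant holomorphic section of
$\lambda^{\otimes k}\otimes\chi$ on $\Dg$.
The metric $\|\omega\|^{2}=(\omega,\bar\omega)$ on $\lambda$
gives it a pointwise norm, the Petersson norm.
Let $\vol$ be a volume form on $\Dg$ invariant under the group $\mathrm{O}^{+}((\Lg)_{\R})$
of real isometries preserving $\Dg$.
In this section we give a direct proof of the following standard criterion.

\begin{proposition}\label{prop:L2}
A modular form $F$ of weight $k\geq19$ and character $\det$ is a cusp form
exactly when $\int_{\Fg}\|F\|^{2}\vol<\infty$.
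\end{proposition}

\subsection{Fourier expansions and Siegel domains}\label{ssec:tube}

Write $\Lg=U\oplus\Lambda'$ and $\Lambda'=U\oplus\Lambda''$, with $\Lambda''$ negative definite.
Let $e,e'$ and $v,v'$ be standard isotropic bases of the first and the second copy of $U$,
and put $q(y)=(y,y)/2$.
For one component $\cone$ of $\{y\in\Lambda'_{\R}\,|\,q(y)>0\}$, the map
\begin{equation*}
Z=x+iy\:\mapsto\:[\omega(Z)],\qquad \omega(Z)=e'+Z-q(Z)e,
\end{equation*}
identifies $\Lambda'_{\R}+i\cone$ with $\Dg$.
We choose signs so that $v,v'\in\overline{\cone}$.
We have $\|\omega(Z)\|^{2}=4q(y)$, and we may take $\vol=q(y)^{-19}dx\,dy$.

Let $F$ be a modular form of weight $k$ and character $\det$.
For $\alpha\in\mathrm{O}^{+}((\Lg)_{\Q})$ write $\alpha^{\ast}F=f_{\alpha}\,\omega^{\otimes k}$,
the line $\det$ being trivialized. Then
\begin{equation}\label{eqn:norm}
\|F(\alpha Z)\|^{2}=4^{k}\,|f_{\alpha}(Z)|^{2}q(y)^{k}.
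\end{equation}
The expansion of $F$ at the cusp $\alpha e$ is the series
\begin{equation}\label{eqn:Fourier}
f_{\alpha}(Z)=\sum_{\xi}a_{\alpha}(\xi)\exp(2\pi i(\xi,Z)),
\end{equation}
indexed by a lattice in $\Lambda'_{\Q}$ that depends on $\alpha$.
It converges absolutely and locally uniformly.
By the Koecher principle, only vectors $\xi\in\overline{\cone}$ occur.
By definition, $F$ is a cusp form if only vectors $\xi\in\cone$ occur, for every $\alpha$.

Write $y=y_{1}v'+y_{2}v+w$ with $w\in\Lambda''_{\R}$,
and fix a Euclidean norm $|\cdot|$ on $\Lambda'_{\R}$.
For $t>0$, the Siegel domain $\Sieg_{t}\subset\Dg$ is given by
\begin{equation*}
|x|<t,\qquad y_{1}>t^{-1},\qquad q(y)>t^{-2}y_{1}^{2},\qquad |q(w)|<t^{2}y_{1}^{2}.
\end{equation*}
Reduction theory provides the following
(\cite{Bo} \S 13, \S 15; in these coordinates, \cite{Br} Proposition 4.10,
recalled in \cite{Ki} Proposition 3.5).

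\begin{itemize}
\item[(R1)] The quotient $\Fg$ has finite volume.
It is covered by the images of finitely many sets $\alpha\Sieg_{t}$
with $\alpha\in\mathrm{O}^{+}((\Lg)_{\Q})$.

\item[(R2)] For any such $\alpha$ and any $t$, the set $\alpha\Sieg_{t}$ meets
$\gamma\alpha\Sieg_{t}$ for only finitely many $\gamma\in\Gg$.
In particular, the fibers of $\alpha\Sieg_{t}\to\Fg$ have bounded cardinality.
\end{itemize}

\subsection{Proof of Proposition \ref{prop:L2}}

Suppose that $F$ is a cusp form.
By (R1) it is enough to bound \eqref{eqn:norm} on $\Sieg_{t}$ for fixed $\alpha$ and $t$.
On $\Sieg_{t}$ we can write $y=y_{1}(b+sv)$ with $s>0$ and $q(b)=t^{-2}$.
The vector $b$ has $v'$-coordinate $1$ and bounded $\Lambda''$-component,
so it stays in a compact subset of $\cone$.
Since $y_{1}>t^{-1}$, a sufficiently small $y_{0}\in\cone$ satisfies
$y-2y_{0}\in\cone$ throughout $\Sieg_{t}$.
The vectors $\xi$ occurring in \eqref{eqn:Fourier} lie in $\cone$ and in a rational lattice,
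so $q(\xi)\geq c^{2}$ for some $c>0$.
The reversed Cauchy--Schwarz inequality on $\cone$ gives
\begin{equation*}
(\xi,y)\:\geq\:(\xi,y_{0})+\tfrac{1}{2}(\xi,y)\:\geq\:(\xi,y_{0})+c\sqrt{q(y)} .
\end{equation*}
As \eqref{eqn:Fourier} converges absolutely at $iy_{0}$, we obtain
$|f_{\alpha}(Z)|\leq C\exp(-2\pi c\sqrt{q(y)})$ on $\Sieg_{t}$.
Hence \eqref{eqn:norm} is bounded there.

Suppose that $F$ is not a cusp form, say $a_{\alpha}(\xi_{0})\neq0$ with $q(\xi_{0})=0$.
If $\xi_{0}\neq0$, Witt's theorem gives an isometry of $\Lambda'_{\Q}$ sending $v$ to $\xi_{0}$,
and it necessarily preserves $\cone$.
Composing $\alpha$ with it, we may assume that $\xi_{0}\in\{0,v\}$.
All $\xi$ occurring in \eqref{eqn:Fourier} satisfy $(\xi,v)\geq0$, so
\begin{equation*}
\lim_{s\to\infty}f_{\alpha}(Z+isv)=\sum_{(\xi,v)=0}a_{\alpha}(\xi)\exp(2\pi i(\xi,Z))
\end{equation*}
locally uniformly in $Z$. This limit is not identically zero.
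Hence there are a ball $W\Subset\Dg$ and $s_{0}>0$ such that
$|f_{\alpha}|$ has a positive lower bound on
\begin{equation*}
R=\{\:Z+isv\:|\:Z\in W,\ s\geq s_{0}\:\}.
\end{equation*}
Adding $isv$ increases $q(y)$ and does not change $x$, $y_{1}$ or $w$.
So $q(y)$ also has a positive lower bound on $R$, and $R\subset\Sieg_{t}$ for large $t$.
Since $k\geq19$ and $R$ has infinite Lebesgue measure,
\begin{equation*}
\int_{\alpha\Sieg_{t}}\|F\|^{2}\vol
\:\geq\:\int_{R}|f_{\alpha}|^{2}q(y)^{k-19}dx\,dy=\infty .
\end{equation*}
By (R2), the integral over $\Fg$ is infinite as well.
\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section we combine Propositions \ref{prop:family}, \ref{prop:fixed} and \ref{prop:L2}.
We assume $(g,n)\neq(2,1)$.

\subsection{Pluricanonical forms}\label{ssec:pluri}

The tangent bundle of $\Dg$ is $\mathrm{Hom}(\lambda,\lambda^{\perp}/\lambda)$,
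and $\det(\lambda^{\perp}/\lambda)\simeq\det(\Lg)_{\C}$.
Thus $K_{\Dg}\simeq\lambda^{\otimes19}\otimes\det$,
equivariantly for $\mathrm{O}^{+}((\Lg)_{\R})$.
Let $Y\subset\Xgn$ be the open set where $\pi_{n}$ is smooth.
Applying \eqref{eqn:Hodge} to each of the $n$ factors, we get a $\Gg$-equivariant isomorphism
\begin{equation}\label{eqn:KY}
K_{Y}\simeq\pi_{n}^{\ast}(\lambda^{\otimes(19+n)}\otimes\det).
\end{equation}

Remove from $Y$ the fixed loci of all elements of $\Gg$
other than the identity and the $(-2)$-reflections, and call the result $Y'$.
These loci form a locally finite family.
By Proposition \ref{prop:fixed} (2), the complement of $Y'$ in the normal space $\Xgn$
is analytic of codimension $\geq2$.
So a section over $Y'$ of a line bundle pulled back from $\Dg$ extends to $\Xgn$.
It then comes from $\Dg$, because $\pi_{n}$ has compact connected fibers and admits local sections.
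The powers of \eqref{eqn:KY} therefore give isomorphisms
\begin{equation}\label{eqn:upstairs}
H^{0}(Y',K_{Y'}^{\otimes m})^{\Gg}\simeq
H^{0}(\Dg,\lambda^{\otimes(19+n)m}\otimes{\det}^{m})^{\Gg},
\end{equation}
which respect products.

We determine which invariant forms descend holomorphically to $\Gg\backslash Y'$.
A product of two distinct reflections is neither a reflection nor the identity,
so the stabilizer of a point of $Y'$ is trivial or equal to some $\{\id,s_{\delta}\}$.
By Proposition \ref{prop:fixed} (1), the second case occurs exactly over $\HH$.
There we can choose local coordinates $(\tau,z)$ in which $s_{\delta}(\tau,z)=(-\tau,z)$,
and $(\tau^{2},z)$ are coordinates on the quotient.
Write an invariant $m$-canonical form as
\begin{equation*}
\phi(\tau,z)\,(d\tau\wedge dz)^{\otimes m}
=\frac{\phi(\tau,z)}{(2\tau)^{m}}\,(d(\tau^{2})\wedge dz)^{\otimes m}.
\end{equation*}
Invariance says that $\phi/\tau^{m}$ is even in $\tau$.
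So the form is holomorphic on the quotient if and only if $\tau^{m}$ divides $\phi$.
Now $\pi_{n}$ is a submersion on $Y'$, the divisor $\tau=0$ is $\pi_{n}^{-1}(\HH_{\delta})$,
and $Y'$ meets every such divisor.
Hence the forms that descend correspond under \eqref{eqn:upstairs}
to the modular forms vanishing to order $\geq m$ along $\HH$.
For $m=1$ this is no condition, since $\phi$ is then odd in $\tau$.

Finally, $\Gg\backslash Y'$ is an open subset of the manifold $\Freg$
whose complement is analytic of codimension $\geq2$.
The two spaces thus have the same pluricanonical forms, and \eqref{eqn:main1} follows.

\subsection{Canonical forms}\label{ssec:canonical}

For a canonical form $\eta$ on a complex manifold,
let $|\eta|^{2}$ be the positive measure defined by $\eta\wedge\bar\eta$.
Recall that a square integrable holomorphic canonical form
extends holomorphically across any nowhere dense analytic subset of a manifold.
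About $X$ we use only that it is a compact complex manifold
sharing a dense Zariski open set with $\Freg$.
It follows that $H^{0}(X,K_{X})$ is the space of canonical forms $\eta$ on $\Freg$
with $\int|\eta|^{2}<\infty$.

By \S\ref{ssec:pluri}, the canonical forms $\eta$ on $\Freg$ correspond to
all the modular forms $F$ of weight $19+n$ and character $\det$.
Locally on $\Dg-\HH$, write $F=F_{0}\otimes\omega^{\otimes n}$ with $\omega$ a frame of $\lambda$.
Let $\eta_{0}$ be the canonical form on the base given by $F_{0}$,
and $\sigma$ the relative $2$-form given by $\omega$.
The pullback of $\eta$ to $Y$ is $\pi_{n}^{\ast}\eta_{0}\wedge\sigma_{1}\wedge\cdots\wedge\sigma_{n}$,
where $\sigma_{i}$ is $\sigma$ on the $i$-th factor.
We have $\int_{S_{u}}\sigma\wedge\bar\sigma=\|\omega\|^{2}$ because the marking is an isometry.
By homogeneity of $\Dg$, the measure $|\eta_{0}|^{2}$
is a fixed constant multiple of $\|F_{0}\|^{2}\vol$.
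The general fiber of $\Fgn\to\Fg$ is $S_{u}^{n}$, or its quotient by an involution when $g=2$.
Fubini's theorem now gives
\begin{equation*}
\int_{\Freg}|\eta|^{2}=C\int_{\Fg}\|F\|^{2}\vol
\end{equation*}
with a constant $C>0$.
By Proposition \ref{prop:L2}, this is finite exactly when $F\in S_{19+n}(\Gg,\det)$.
This proves \eqref{eqn:main2}.
\qed

\end{document}
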